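\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmks}[theorem]{Remarks}
\newtheorem{example}{Example}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Ao}{\mathcal{A}_\circ}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\va}{\mathrm{a}}
\newcommand{\vb}{\mathrm{b}}
\newcommand{\vw}{\mathrm{w}}
\newcommand{\vy}{\mathrm{y}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Arquile varieties -- the structure theorem by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

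\begin{abstract}
Hauser and Woblistin proved that the power series solutions $y(t)$ of a system $f(t,\vy)=0$ fall into strata, each isomorphic to the product of a finite dimensional variety with a free module over the power series ring. We give a short proof in which the isomorphism is a linear map: it records some initial coefficients of $y$ and the tails of the free components.

One Taylor expansion, cut at a fixed degree, produces both the equations of the finite dimensional factor and an ordinary implicit function problem for the inverse map. Weierstrass division, linearization and towers of jet schemes are not needed. The proof covers formal, convergent and algebraic series, and series with a prescribed radius of convergence.
\end{abstract}

\maketitle
\tableofcontents

\section{Setting and results}

Let $\kk$ be a field. The letter $\cA$ stands for the ring $\kk[[t]]$ of formal series in one variable, the ring $\kk\{t\}$ of convergent series (if $\kk$ is valued), or the ring $\kk\langle t\rangle$ of algebraic series. As in \cite{HW}, whose terminology we adopt, this choice is called the \emph{quality}. Put $\Ao=t\cA$, and let $\cB$ be the Noetherian ring of series of the same quality in $t$ and $\vy=(\vy_1,\dots,\vy_m)$. When $\kk$ is complete we also consider, for $s>0$, the Banach algebra $\cA_s\subset\kk\{t\}$ of series with finite norm $|\sum c_it^i|_s=\sum|c_i|s^i$.

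\medskip
For $F\in\cB$ and $y\in\Ao^m$ write $F(y)=F(t,y(t))$. An ideal $I\subset\cB$ defines the \emph{arquile variety}
$$\cY=\cY(I)=\{y\in\Ao^m,\ F(y)=0\text{ for all }F\in I\}.$$
Let $I_\cY$ be the ideal of all series vanishing on $\cY$, and $\cP_y$ the prime ideal of those vanishing at $y$. A point $y\in\cY$ is \emph{regular} if $\cB_{\cP_y}/I_\cY\cB_{\cP_y}$ is a regular local ring.

\medskip
A map between sets of power series vectors is \emph{textile} if every coefficient of its value is a polynomial in finitely many coefficients of its argument. On a product $\cZ\times\Ao^n$, with $\cZ$ an algebraic variety, these polynomials have regular functions on $\cZ$ as their coefficients. Varieties are sets of $\kk$-points and may be reducible or empty.

\medskip
Let $f=(f_1,\dots,f_r)$ be a vector of elements of $I$, and let $g$ be an $(r\times r)$-minor of the Jacobian matrix $\partial_\vy f$. We call $g$ \emph{admissible} for $I$ if $f_1,\dots,f_r$ generate $I\cB_{\cP_y}$ at every point $y\in\cY(I)$ with $g(y)\neq0$.

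\medskip
The result to be proved is the main theorem of Hauser and Woblistin \cite[Thm.~1.3 and Rem.~1.4]{HW}, with the addition that the isomorphism is linear.

\begin{theorem}[Structure theorem]\label{main}
Let $\cY\subset\Ao^m$ be an arquile variety.

\smallskip
{\rm(a)} The regular locus of $\cY$ is the union of finitely many sets $\cU_j=\{y\in\cY,\ g_j(y)\neq0\}$, where the $g_j$ are admissible minors for $I_\cY$.

\smallskip
{\rm(b)} For any such minors $g_j$, of size $r_j$, and any $d\in\N$, the stratum $\cY_{jd}=\{y\in\cU_j,\ \ord g_j(y)=d\}$ admits a textile isomorphism
$$\Phi_{jd}:\cY_{jd}\longrightarrow\cZ_{jd}\times\Ao^{m-r_j},$$
where $\cZ_{jd}$ is a finite dimensional affine variety. It is the restriction of a $\kk$-linear map.

\smallskip
{\rm(c)} Let $\cA=\kk\{t\}$ with $\kk$ complete, and let $s$ and $\rho$ be sufficiently small in terms of the equations. Then $\Phi_{jd}$ restricts to a Banach-analytic isomorphism from
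$$\{y\in\cY_{jd}\cap\cA_s^m,\ |y|_s<\rho,\ g_j(y)\in t^d\cA_s^\times\}$$
onto an open subset of $\cZ_{jd}\times(t\cA_s)^{m-r_j}$.
\end{theorem}

\begin{corollary}[Partition]\label{partition}
If $\kk$ is perfect, every arquile variety is a countable disjoint union of textile locally closed sets, each textile isomorphic to a product $\cZ\times\Ao^n$ with $\cZ$ finite dimensional.
\end{corollary}

\begin{rmks}
Three points in the formulation of \cite{HW} have to be made precise, and Section~\ref{examples} shows why.

\smallskip
(a) The theorem is stated there for suitably chosen minors. All the choices made there are covered. The minors of size equal to the codimension are admissible by Proposition~\ref{regular}(b). For those with $\cY\setminus\cY(g)=\cY(f)\setminus\cY(g)$, apply Theorem~\ref{factorization} to the ideal generated by $f$. For arbitrary minors the conclusion fails (Example~\ref{exminor}).

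\smallskip
(b) The regular functions on $\cZ_{jd}$ include the reciprocal of the leading coefficient of $g_j$. The same denominator occurs in the maps of \cite{HW}, and no isomorphism can avoid denominators altogether (Example~\ref{exdenom}).

\smallskip
(c) In the local rings $\cA$, a series has order $d$ exactly when it is $t^d$ times a unit. In $\cA_s$ the second condition is the relevant one, both here and for the division by $g(y)$ in \cite{HW} (Example~\ref{exradius}). Every convergent point of $\cY_{jd}$ lies in the set described in (c) once $s$ is small.
\end{rmks}

\emph{Outline of the proof}: Suppose that the minor $g$ belongs to the first $r$ variables. Cut the first $r$ components of $y$ after degree $d$ and the others after degree $2d$, so that $y=z+(t^da,t^{2d}b)$ with $z$ polynomial. The isomorphism forgets $a$. To see this, multiply the equation $f(y)=0$ by the adjugate of the Jacobian block at $z$. The terms of degree $\leq2d$ involve only $z$ and define $\cZ$. The terms of degree $>2d$ have an invertible derivative in $a$ and therefore determine $a$.

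\medskip
\emph{Earlier work}: The proof in \cite[\S\S3--7]{HW} passes through Weierstrass division, division modules, a linearization theorem and a fibration theorem, and then trivializes the fibration. The isomorphism is a composition of three maps. All these steps are replaced here by the identity \eqref{key}.

The computation behind that identity is classical. Multiplying by the adjugate and rescaling the variables by $g$ and $g^2$ proves the implicit function theorem of Bourbaki and Tougeron \cite{To}, as used by Artin \cite{Ar} and P\l oski \cite[\S3]{Pl}. There it parametrizes the solutions near one approximate solution. Our treatment of superfluous equations is taken from \cite[Prop.~2.1]{Pl}, and rescaling by powers of $t$ appears in the worked example of \cite[\S9]{HW}.

For formal arcs on algebraic varieties, the closest argument is Drinfeld's \cite[\S3]{Dr}. He reduces to a complete intersection and obtains a product decomposition from an infinite tower of schemes linked by Newton steps. Our equations for $\cZ$ are his with the monic polynomial set equal to $t^d$, and his free factor also consists of tails of the free variables. See \cite{Bou,Ng,Ch} for extensions of his method, and \cite[Lemma~4.1]{DL} for the earlier piecewise statement on jets.

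What we add is to carry out the classical computation once, at the \emph{generic} polynomial vector and with $t^d$ in place of $g$. It then takes place over a polynomial ring and involves no division by $g$. A single use of the ordinary implicit function theorem gives the inverse map on the whole stratum and in every quality. The special case $d=0$ of the theorem is already a form of the implicit function theorem.

\medskip
\emph{Organization}: Section 2 recalls that theorem and proves Theorem~\ref{main}(a). Section 3 is the heart of the paper and proves (b). Section 4 proves (c), Section 5 the corollary, and Section 6 contains the examples.

\section{Implicit functions and regular points}

\begin{theorem}[Implicit function theorem]\label{ift}
Let $C$ be a commutative ring, and let $\vw$ and $\va=(\va_1,\dots,\va_r)$ be finite sets of variables. Let $G\in C[[\vw,\va]]^r$ satisfy $G(0)=0$ and $\partial_\va G(0)\in\mathrm{GL}_r(C)$. Then exactly one vector $\alpha\in C[[\vw]]^r$ satisfies $\alpha(0)=0$ and $G(\vw,\alpha)=0$.

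If $C$ is a valued field or a Banach algebra and $G$ is convergent, then $\alpha$ is convergent. If $C$ is a field and $G$ is algebraic, then $\alpha$ is algebraic.
\end{theorem}

This is classical; see \cite[Ch.~IV, \S4]{Bo} for the formal statement. The algebraic case expresses that rings of algebraic series are Henselian \cite[\S44]{Na}. Convergence follows by Cauchy's majorants, also over a Banach algebra. Indeed, write the equation as $\va=H(\vw,\va)$ with $\partial_\va H(0)=0$. The coefficients of $\alpha$ are polynomials over $\N$ in those of $H$. They are therefore dominated by the solution of the real analytic equation obtained by replacing each coefficient of $H$ by its norm.

By uniqueness, the formation of $\alpha$ commutes with ring homomorphisms $C\to C'$ and with substituting series without constant term for $\vw$.

\begin{prop}[Admissible minors]\label{regular}
Let $\cY$ be an arquile variety and $I=I_\cY$. Let $g$ be an $(r\times r)$-minor of $\partial_\vy f$ for some $f\in I^r$, and put $\cU=\cY\setminus\cY(g)$.

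\smallskip
{\rm(a)} If $g$ is admissible, all points of $\cU$ are regular.

{\rm(b)} If $I\cB_{\cP_y}$ has height $r$ for all $y\in\cU$, for instance if $I$ is prime of height $r$, then $g$ is admissible.

{\rm(c)} Finitely many sets $\cU$ with $g$ admissible cover the regular locus.
\end{prop}

\begin{proof}
Translation by $y$ is an automorphism of $\cB$. Hence $\cP_y$ is generated by the series $\vy_i-y_i(t)$, and these form a regular system of parameters of $\cB_{\cP_y}$. In this basis, the class of $F\in\cP_y$ in the cotangent space is $\partial_\vy F(y)$. Recall that an ideal of a regular local ring has regular quotient if and only if it is generated by $r$ elements with independent cotangent classes, for some $r$ \cite[Prop.~2.2.4]{BH}. It is then prime of height $r$.

For $y\in\cU$, the $f_i$ thus generate a prime ideal of height $r$ with regular quotient, and this ideal is contained in $I\cB_{\cP_y}$. Assertions (a) and (b) follow.

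For (c), let $y$ be regular. Choose $f_1,\dots,f_r\in I$ generating $I\cB_{\cP_y}$ and having a minor $g$ with $g(y)\neq0$. Choose $h\notin\cP_y$ with $hI\subset(f_1,\dots,f_r)$. If $r=0$, then $I=0$ and the empty minor $1$ is admissible. Otherwise replace $f_1$ by $hf_1$. The new minor is congruent to $hg$ modulo $I$, so it does not vanish at $y$. At any point $y'\in\cY$ where it does not vanish, $h$ is a unit of $\cB_{\cP_{y'}}$, so the new vector generates $I\cB_{\cP_{y'}}$. The new minor is therefore admissible. As $\cB$ is Noetherian, finitely many admissible minors generate the same ideal as all of them.
\end{proof}

This proves Theorem~\ref{main}(a). After enlarging the system of equations, all $g_j$ are minors of the Jacobian matrix of one system defining $\cY$.

\section{Factorization theorem}

Fix an ideal $I\subset\cB$, a vector $f\in I^r$, an admissible minor $g$ of $\partial_\vy f$, and $d\in\N$. Number the variables so that $g$ comes from the first $r$ columns, and put $n=m-r$.

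Let $\cR_d$ be the space of polynomial vectors without constant term whose first $r$ components have degree $\leq d$ and whose last $n$ components have degree $\leq2d$. Every $y\in\Ao^m$ has a unique decomposition
\begin{equation}\label{cut}
y=z+(t^da,\ t^{2d}b),\qquad z\in\cR_d,\quad a\in\Ao^r,\quad b\in\Ao^n.
\end{equation}
Define the linear textile map $\Phi_d(y)=(z,b)$. The next statement contains Theorem~\ref{main}(b).

\begin{theorem}[Factorization by truncation]\label{factorization}
The map $\Phi_d$ restricts to a textile isomorphism from
$$\cY_d=\{y\in\cY(I),\ \ord g(y)=d\}$$
onto $\cZ_d\times\Ao^n$, where $\cZ_d$ is an affine, locally closed subvariety of $\cR_d$.
\end{theorem}

\begin{proof}
(1) \emph{The identity.} Let $z$ be the generic element of $\cR_d$, with indeterminate coefficients $\zeta$. Let $J$ be the matrix formed by the first $r$ columns of $\partial_\vy f(z)$, and $J^*$ its adjugate, so that $J^*J=g(z)\cdot\mathbf 1$. Over $\kk[\zeta][[t]]$, split off initial terms by writing
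$$g(z)=q+t^de,\qquad J^*f(z)=p+t^{2d}c,$$
where $q$ and $p$ are polynomial in $t$, with $\deg q<d$ and $\deg p\leq2d$, and $c$ is divisible by $t$. Let $\gamma\in\kk[\zeta]$ be the constant term of $e$.

With vectors of variables $\va$ and $\vb$, Taylor expansion gives
$$f\big(z+(t^d\va,t^{2d}\vb)\big)=f(z)+t^dJ\va+t^{2d}Q,$$
where the components of $Q$ lie in the ideal $(\va)^2+(\vb)$ of $\kk[\zeta][[t,\va,\vb]]$. Multiplying by $J^*$, we get
\begin{equation}\label{key}
J^*f\big(z+(t^d\va,t^{2d}\vb)\big)=p+t^dq\,\va+t^{2d}G,\qquad G=c+e\,\va+J^*Q.
\end{equation}
At $(t,\va,\vb)=0$ we have $G=0$ and $\partial_\va G=\gamma\cdot\mathbf 1$. By Theorem~\ref{ift} over $C=\kk[\zeta,\gamma^{-1}]$, the equation $G=0$ has a solution $\va=\alpha(\zeta;t,\vb)\in C[[t,\vb]]^r$ without constant term. Put
$$\eta(\zeta;t,\vb)=z+(t^d\alpha,\ t^{2d}\vb),\qquad\cZ_d'=\{z\in\cR_d,\ q=0,\ p=0,\ \gamma\neq0\}.$$

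\smallskip
(2) \emph{The equations $f=0$.} Let $y\in\Ao^m$ be decomposed as in \eqref{cut}, and specialize $\zeta$ to the coefficients of its polynomial part $z$. Since $y\equiv z$ modulo $t^{d+1}$, we have $\ord g(y)=d$ if and only if $q=0$ and $\gamma\neq0$. In that case $\det J^*\neq0$, so by \eqref{key} the equation $f(y)=0$ is equivalent to
$$p+t^{2d}\,G(z;t,a(t),b(t))=0.$$
The first summand has degree $\leq2d$ and the second has order $>2d$, so both must vanish. By uniqueness in Theorem~\ref{ift}, the second vanishes exactly when $a(t)=\alpha(z;t,b(t))$.

For fixed $z$, the vector $G(z;t,\va,\vb)$ has the quality of $f$, and hence so has $\alpha(z;t,\vb)$. Thus $\alpha(z;t,b(t))\in\Ao^r$ for every $b\in\Ao^n$. It follows that $\Phi_d$ is a bijection
$$\{y\in\Ao^m,\ f(y)=0,\ \ord g(y)=d\}\longrightarrow\cZ'_d\times\Ao^n$$
with inverse $(z,b)\mapsto\eta(z;t,b(t))$. The inverse is textile, because $\eta$ has coefficients in $C$ and $b$ has no constant term.

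\smallskip
(3) \emph{The other equations.} Let $z\in\cZ_d'$ and write $\eta_z=\eta(z;t,\vb)$. By \eqref{key}, $f(t,\eta_z)=0$ in $\kk[[t,\vb]]^r$. Suppose that $y=\eta(z;t,b(t))$ lies in $\cY(I)$ for one value of $b$. For $F\in I$, admissibility provides $h\in\cB$ with $h(y)\neq0$ and $hF\in(f_1,\dots,f_r)$. Then
$$h(t,\eta_z)\cdot F(t,\eta_z)=0$$
in the integral domain $\kk[[t,\vb]]$. The first factor is not zero, since it takes the value $h(y)$ at $b$. So $F(t,\eta_z)=0$.

Consequently, whether $\eta(z;t,b(t))$ lies in $\cY(I)$ does not depend on $b$, and can be tested at $b=0$. This shows that $\Phi_d(\cY_d)=\cZ_d\times\Ao^n$, where
$$\cZ_d=\{z\in\cZ_d',\ F(t,\eta(z;t,0))=0\text{ for all }F\in I\}.$$
The coefficients of $F(t,\eta(\zeta;t,0))$ lie in $C$. Hence $\cZ_d$ is closed in the affine variety $\{\gamma\neq0\}$.
\end{proof}

\begin{rmks}
(a) If $f$ generates $I$, step (3) is not needed. Then $\cZ_d=\cZ_d'$ is the variety of \cite[Thm.~7.1]{HW}, and its equations give it a scheme structure.

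\smallskip
(b) The product structure comes from the ambient space. Applying Theorem~\ref{ift} to $G-\va'$, with new variables $\va'$, shows that $(z,a,b)\mapsto(z,G,b)$ is an automorphism of $\{y\in\Ao^m,\ \ord g(y)=d\}$. In the new coordinates $(z,a',b)$, the vector $J^*f(y)$ becomes $p+t^{2d}a'$.

\smallskip
(c) The fibres over points of $\cZ_d$ are $t$-adically open in $\cY(I)$. So every regular point has a $t$-adic neighborhood isomorphic to some $\Ao^n$, which is \cite[Thm.~1.1(b)]{HW}.
\end{rmks}

\section{Prescribed radius}

Keep the notation of Section 3, with $\kk$ complete and $\cA=\kk\{t\}$. Choose $s,\rho>0$ such that each component $\sum f_{i\beta}t^i\vy^\beta$ of $f$ satisfies $\sum|f_{i\beta}|s^i\rho^{|\beta|}<\infty$. Norms of vectors are maximum norms, and $\cZ_d$ carries the topology induced by the absolute value. The set
$$\cY_d^s=\{y\in\cY_d\cap\cA_s^m,\ |y|_s<\rho,\ g(y)\in t^d\cA_s^\times\}$$
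is open in $\cY_d\cap\cA_s^m$, because the units of a Banach algebra form an open set. The next statement is Theorem~\ref{main}(c).

\begin{theorem}[Banach-analytic factorization]\label{banach}
The bounded linear map $\Phi_d$ sends $\cY_d^s$ bijectively onto an open subset of $\cZ_d\times(t\cA_s)^n$. Its inverse is locally the restriction of an analytic map on an open subset of $\cR_d\times(t\cA_s)^n$.
\end{theorem}

\begin{proof}
Injectivity follows from Theorem~\ref{factorization}. Let $y_0\in\cY_d^s$. Substituting $y_0+\vy$ for $\vy$ in $f$ and $I$ translates $\cY_d$ and, since $\Phi_d$ is linear, also translates its image. So we may assume that $y_0=0$, and that $f$ is a convergent series in $\vy$ with coefficients in $\cA_s$.

Dropping initial terms and dividing by the corresponding power of $t$ are bounded operations on $\cA_s$. Hence the vector $G$ of \eqref{key} is a convergent series in $\zeta,\va,\vb$ with coefficients in $\cA_s$. At $(\zeta,\va,\vb)=0$ it vanishes, because $f(y_0)=0$. Its derivative in $\va$ at that point is $t^{-d}g(y_0)\cdot\mathbf 1$, which is invertible over $\cA_s$. Theorem~\ref{ift}, with $C=\cA_s$ and $\vw=(\zeta,\vb)$, yields a convergent solution $\va=\tilde\alpha(\zeta,\vb)$. Since $G$ vanishes identically in $\zeta$ at $(t,\va,\vb)=0$, uniqueness shows that $\tilde\alpha(\zeta,0)$ is divisible by $t$.

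For small $(z,b)\in\cR_d\times(t\cA_s)^n$, the vector $a=\tilde\alpha(z,b)$ thus lies in $(t\cA_s)^r$, depends analytically on $(z,b)$, and solves $G=0$. If $z\in\cZ_d$, step (2) above identifies $z+(t^da,t^{2d}b)$ with the preimage of $(z,b)$ in $\cY_d$. This point tends to $y_0$ as $(z,b)\to0$, so it lies in $\cY_d^s$ for small $(z,b)$.
\end{proof}

\section{Partition}

To pass from the regular locus to the whole variety we need a regular point. This is the only place where $\kk$ is assumed perfect. The ring $\cB$ is then excellent: in characteristic zero by \cite[Thm.~102]{Ma}, and in positive characteristic because it is finite over the image of Frobenius \cite[Thm.~2.5]{Ku}. We use only the consequence that the regular locus of each quotient of $\cB$ is open.

\begin{proof}[Proof of Corollary~\ref{partition}]
Let $\cY\neq\emptyset$. The ring $\cB/I_\cY$ is reduced, so its regular locus is open and non-empty. Hence there is $h\notin I_\cY$ such that $(\cB/I_\cY)_h$ is regular. Some $y\in\cY$ has $h(y)\neq0$, and this point is regular. By Proposition~\ref{regular}, there is an admissible minor $g$ with $g(y)\neq0$. Now
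$$\cY=\big(\cY\cap\cY(g)\big)\sqcup\bigsqcup_{d\in\N}\cY_d,$$
and each $\cY_d$ is a product by Theorem~\ref{factorization}. The arquile variety $\cY\cap\cY(g)$ has a strictly larger ideal than $\cY$, so Noetherian induction completes the proof.
\end{proof}

\section{Examples}\label{examples}

We take $\kk=\C$. The examples justify the remarks in Section 1 and play no role in the proofs.

\begin{example}[The minor must be suitably chosen]\label{exminor}
The equations $x(x-t)=xu=0$ define $\cY=(\{0\}\times\Ao)\cup\{(t,0)\}$. All its points are regular, and the entry $2x-t$ of the Jacobian matrix has order $1$ at each of them. But $\cY$ has both isolated and non-isolated points in the $t$-adic topology. A product $\cZ\times\Ao^n$, with $\cZ$ discrete, has only one of the two kinds.
\end{example}

\begin{example}[Denominators are needed]\label{exdenom}
Take $\cA=\C[[t]]$, $f=x^2-u^3$ and $g=2x$. Then $\cY_3=\{(w^3,w^2),\ \ord w=1\}$. Suppose there were a bijection $\cY_3\to\cZ\times\Ao^n$, with $\cZ\subset\C^N$, given by polynomials in both directions. The algebra $O$ of functions on $\cY_3$ generated by the coefficients $x_i$ ($i\geq3$) and $u_j$ ($j\geq2$) would then be a polynomial ring over a finitely generated subalgebra $O'$.

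The algebra $O$ is graded by $\deg x_i=3$ and $\deg u_j=2$. Let $M$ be its ideal of positive degree. The $x_i$ are linearly independent, so are the $u_j$, and $M^2$ starts in degree $4$. Hence the $x_i$ and $u_j$ form a basis of $M/M^2$, and the tangent vectors at $M$ are all pairs $(\xi,\upsilon)\in t^3\C[[t]]\times t^2\C[[t]]$.

The tangent vectors that annihilate $O'$ form a subspace of finite codimension. As $O$ is a polynomial ring over $O'$, each of them comes from a homomorphism $O\to\C[\lambda]$ with $x\mapsto\lambda\xi+\cdots$ and $u\mapsto\lambda\upsilon+\cdots$. The coefficient of $\lambda^2$ in $x^2=u^3$ gives $\xi=0$. This condition has infinite codimension, a contradiction.
\end{example}

\begin{example}[The unit condition in $\cA_s$]\label{exradius}
Take $f=xu-v$ and $g=\partial_xf=u$. Let $u_0=\delta t(t-\varepsilon)$ with $\delta\neq0$ and $0<|\varepsilon|<s$. The point $(0,u_0,0)$ lies in $\cY_1$, and its norm can be made arbitrarily small. For $\lambda\neq0$, the only formal solution with $(u,v)=(u_0,\lambda t^3)$ has $x=\lambda t^3/u_0\notin\cA_s$. So the image of $\cY_1\cap\cA_s^3$ under $\Phi_1$ is not open. The same quotient shows that division by $g(y)$ is not available in $\cA_s$ at this point.
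\end{example}

\section*{Table of symbols}

\begin{tabular}{ll}
$\cA$, $\Ao$, $\cA_s$ & series in $t$; those without constant term; those of finite $s$-norm\\
$\cB$, $\cP_y$ & series in $t$ and $\vy$; those vanishing at $y$\\
$f$, $g$, $J^*$ & the $r$ chosen equations, their minor, the adjugate at $z$\\
$z$, $a$, $b$ & the polynomial part and the two tails of $y$, see \eqref{cut}\\
$p$, $q$, $G$ & the terms of the identity \eqref{key}\\
$\Phi_d$, $\eta$ & the map $y\mapsto(z,b)$ and its inverse on the stratum\\
$\cY_d$, $\cZ_d$ & the stratum $\ord g=d$ and its finite dimensional factor
\end{tabular}

\end{document}
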